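\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\enm}{End}
\DeclareMathOperator{\hmm}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\frc}{Frac}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cd}{\check{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title[Connections on modules over determinantal singularities]{Connections
on modules over complete intersections and determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

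\begin{abstract}
Eriksen and Gustavsen proved that a maximal Cohen-Macaulay (MCM) module
with a connection over a simple singularity of dimension at least three is
free. We prove the same for every singularity in characteristic zero that
is regular in codimension two and is a complete intersection,
Cohen-Macaulay of embedding codimension two, or Gorenstein of embedding
codimension three. The connection need not be integrable, and no grading is
assumed. The statement fails if singularities in codimension two are
allowed, and it fails for Cohen-Macaulay singularities of embedding
codimension three.

More generally, we determine the MCM modules with a connection over all
determinantal, Pfaffian and symmetric determinantal singularities that are
regular in codimension two. They are free, except that one further
indecomposable module, of rank one, occurs in the symmetric case. For
isolated complete intersections, we weaken the MCM hypothesis to a condition
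on the annihilator of a single local cohomology module.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero, and
a \emph{singularity} is a complete local Noetherian $k$-algebra $(A,\m)$
with residue field $k$. A \emph{connection} on an $A$-module $M$ assigns to
each $D \in \der_k(A)$, in an $A$-linear way, an operator $\nabla_D \in
\enm_k(M)$ satisfying
\[ \nabla_D(as) = a \nabla_D(s) + D(a) s \qquad (a \in A, \ s \in M). \]
We do not require it to be integrable, that is, to respect brackets. We ask
for which singularities the free modules are the only maximal Cohen-Macaulay
(MCM) modules with a connection.

Eriksen and Gustavsen \cite{eg08} showed that the simple singularities of
dimension at least three have this property. Their proof goes through the
list of indecomposable matrix factorizations, and relies on the computer
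calculations of \cite{eg07} in types $E_6, E_7, E_8$. We prove the following
result:

\begin{ithm} \label{i:main}
Let $A$ be a singularity that is regular in codimension two, for instance an
isolated singularity of dimension at least three. Assume that $A$ is
\begin{enumerate}
\item a complete intersection, or
\item Cohen-Macaulay of embedding codimension at most two, or
\item Gorenstein of embedding codimension at most three.
\end{enumerate}
Then an MCM $A$-module has a connection if and only if it is free.
\end{ithm}

Case (1) contains all isolated hypersurface singularities of dimension at
least three, and its proof is short. Cases (2) and (3) take more work. They
follow from a theorem on \emph{determinantal singularities}. By this we mean
singularities of the expected dimension defined by a rank condition on an
ordinary, alternating or symmetric matrix of power series, together with any
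number of further equations; see section \ref{s:det}. In the symmetric case,
$A$ has a natural double cover $A \oplus L$, \'etale over the regular locus.

\begin{ithm} \label{i:det}
Let $A$ be a determinantal singularity that is regular in codimension two,
and let $M$ be an MCM $A$-module. In the ordinary and alternating cases, $M$
has a connection if and only if it is free. In the symmetric case, $M$ has a
connection if and only if $M \cong A^p \oplus L^q$ for some $p,q \ge 0$.
\end{ithm}

In both theorems, it is enough that $M$ satisfies Serre's condition $(S_3)$.
Two non-Gorenstein threefolds of finite CM representation type are considered
in \cite{eg08}, the scroll of type $(2,1)$ and the quotient
$\frac12(1,1,1)$. Both are covered by theorem \ref{i:det}. The second is
symmetric of embedding codimension three, so the bound in (2) is optimal and
the Gorenstein hypothesis in (3) is needed. Regularity in codimension two
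cannot be weakened to normality, even for hypersurfaces. For the
singularities above, we also obtain the conjecture of \cite{eg08} on
connections on the canonical module.

For isolated complete intersections, we can weaken the depth hypothesis
further:

\begin{ithm} \label{i:refl}
Let $A = k[[x_1,\dots,x_e]]/(f_1,\dots,f_c)$ be an isolated complete
intersection singularity of dimension $d = e-c \ge 3$, and let $M$ be a
reflexive $A$-module with a connection. If for some $i$ with $2 \le i < d$
the module $H^i_\m(M)$ is annihilated by all $\partial f_\alpha/\partial
x_\nu$, then $M$ is free.
\end{ithm}

In particular, reflexive Buchsbaum modules with a connection are free. We
have not been able to decide whether the condition on $H^i_\m(M)$ can be
dropped. For cones, dropping it would show that every vector bundle with a
connection on a smooth projective complete intersection of dimension at least
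two is trivial. This would settle, for these varieties, the question of
Atiyah \cite{at57} on the existence of integrable connections.

Integrable connections are governed by the fundamental group of the regular
locus. The classical counterparts of theorem \ref{i:main} are thus
Grothendieck's purity theorem for complete intersections \cite[X.3.4]{sga2}
and Hamm's theorem on the connectivity of their links \cite{ha71}; see
Cutkosky \cite{cu95} for purity beyond complete intersections. These results
do not apply to non-integrable connections. On projective manifolds, such
connections have been treated under positivity assumptions on the tangent
bundle, see Biswas \cite{bi98}. We make no assumption of this kind, and our
singularities need not be rational or log canonical.

Our argument for complete intersections is a variant, with coefficients in
$M$, of the depth argument that shows that their modules of differentials are
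reflexive, see Lipman \cite{li65}. In the determinantal case, we pass to a
principal bundle over the regular locus that is a complete intersection in a
regular scheme. The calculations made there are modelled on the translation
principle in representation theory and on the Capelli identities of classical
invariant theory \cite{we39, ho89}. They are arranged so that two covariant
derivatives are never interchanged, and therefore the curvature does not
appear.

\section{Basic definitions} \label{s:def}

We write $S = k[[x_1,\dots,x_e]]$ and $\partial_\nu = \partial/\partial
x_\nu$. For a separated scheme $Y$ of finite type over $S$, let $\Omega_Y$ be
the quotient of $\Omega_{Y/k}$ by the relations $dg = \sum_\nu \partial_\nu(g)
\, dx_\nu$ for $g \in S$. It is a coherent sheaf. A connection on a
quasi-coherent sheaf $\cF$ is a $k$-linear map $\nabla: \cF \to \cF \otimes
\Omega_Y$ satisfying the Leibniz rule. Connections can be pulled back along
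morphisms of $S$-schemes. If $\pi: Y' \to Y$ is smooth, then $\Omega_{Y'}$ is
locally isomorphic to $\pi^*\Omega_Y \oplus \Omega_{Y'/Y}$.

Let $A$ be a quotient of $S$ that is a domain of dimension $d$, and let $U
\subseteq \spec(A)$ be the regular locus. The module $\Omega_A$ defined above
is the universally finite module of differentials. Its dual is $\der_k(A)$,
and by the Jacobian criterion it is locally free of rank $d$ on $U$, see
\cite[\S 30]{ma86}. Hence a connection on a finitely generated module $M$
induces a connection on the sheaf $\cE = \widetilde M|_U$.

We say that a finitely generated module $M$ satisfies $(S_3)$ if $\depth
M_{\mathfrak p} \ge \min(3, \dim A_{\mathfrak p})$ for all primes $\mathfrak
p$. MCM modules satisfy $(S_3)$, and modules satisfying $(S_3)$ are torsion
free.

\begin{lem} \label{l:depth}
If $A$ is regular in codimension two and $M$ satisfies $(S_3)$, then
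$H^0(U,\cE) = M$ and $H^1(U,\cE) = 0$.
\end{lem}
\begin{proof}
The module $M$ has depth at least three at each point of $Z = \spec(A)
\setminus U$, so $H^i_Z(M) = 0$ for $i \le 2$.
\end{proof}

Suppose that $Y$ is open in $\spec S[z_1,\dots,z_N]/(f_1,\dots,f_c)$, and
that $\Omega_Y$ is locally free of rank $e+N-c$. Let $\widetilde\Omega_Y$ be
the free $\cO_Y$-module on the symbols $dx_\nu$ and $dz_i$. Then $\Omega_Y$ is
the quotient of $\widetilde\Omega_Y$ by $df_1,\dots,df_c$, and the assumption
on the rank shows that these forms are locally part of a basis. So for any
quasi-coherent sheaf $\cF$, there is an exact sequence
\begin{equation} \label{e:conormal}
0 \to \cF^c \xrightarrow{(df_\alpha)} \cF \otimes \widetilde\Omega_Y \to \cF
\otimes \Omega_Y \to 0.
\end{equation}
Let $\cF$ have a connection. By a \emph{lift} for a section $\sigma$ of $\cF$,
we mean a section $\eta$ of $\cF \otimes \widetilde\Omega_Y$ that maps to
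$\nabla\sigma$. A lift can be evaluated on the vector fields $\partial_\nu$
and $\partial/\partial z_i$, although they need not be tangent to $Y$. We
shall often use the following facts:
\begin{enumerate}
\item Two lifts for $\sigma$ differ by $\sum_\alpha \tau^\alpha df_\alpha$,
for unique sections $\tau^\alpha$ of $\cF$.
\item If $\eta$ is a lift for $\sigma$ and $g \in S[z]$, then $g\eta + \sigma
\, dg$ is a lift for $g\sigma$.
\item \v{C}ech cochains for a finite affine cover have lifts. If $\eta$ is a
lift for the cochain $\sigma$, then $\cd\eta$ is a lift for $\cd\sigma$, where
$\cd$ is the \v{C}ech differential.
\end{enumerate}

\section{A criterion for freeness}

In this section, $A$ is a normal singularity that is a finite $S$-algebra, and
$M$ is a finitely generated torsion free $A$-module with a connection over a
non-empty open subset of $\spec(A)$.

An \emph{arc} is an injective local homomorphism of $k$-algebras $A \to
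K[[t]]$, where $K$ is a field containing $k$. We let a derivation $D \in
\der_k(K)$ act on $K((t))$ coefficientwise. Then $D(t) = 0$, $D$ preserves the
ideal $tK[[t]]$, and by continuity $D(g) = \sum_\nu \partial_\nu(g) D(x_\nu)$
for $g \in S$. Contraction with $D$ is therefore defined on $\Omega_A$, and
the connection gives an operator $\nabla_D$ on $M \otimes_A K((t))$ that
satisfies the Leibniz rule with respect to $D$. We write $\Lambda$ for the
$K[[t]]$-submodule of $M \otimes_A K((t))$ generated by $M$.

\begin{lem} \label{l:arc}
If $\nabla_D(M) \subseteq t\Lambda$ for every arc and every $D \in \der_k(K)$,
then $M$ is free.
\end{lem}
\begin{proof}
We may assume that $\dim A > 0$ and that $M$ has rank $\rho > 0$. Choose
finitely many generators $s_i$ of $M$. For each set $I$ of $\rho$ indices, let
$\omega_I$ be the exterior product of the $s_i$ with $i \in I$, an element of
the line $\bigwedge^\rho (M \otimes_A \frc A)$. The $\omega_I$ are the
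homogeneous coordinates of a point in a projective space over $\frc A$. Let
$Y$ be its closure in the projective space over $A$.

We claim that the closed fibre of $Y \to \spec(A)$ is finite. If not, it has a
non-closed point $y$. Choose $I_0$ such that all $\omega_I/\omega_{I_0}$ lie
in $\cO_{Y,y}$. One of these ratios, say $g = \omega_{I_1}/\omega_{I_0}$, has
a residue class that is transcendental over $k$. The ring $\cO_{Y,y}$ is
dominated by a discrete valuation ring of $\frc A$, whose completion has the
form $K[[t]]$ with $K \supseteq k$. For the resulting arc, $\omega_{I_0}$
generates $\bigwedge^\rho\Lambda$. The hypothesis gives $\nabla_D(\omega_I)
\in tK[[t]] \, \omega_{I_0}$ for all $I$, and hence
\[ D(g) \, \omega_{I_0} = \nabla_D(\omega_{I_1}) - g \nabla_D(\omega_{I_0})
\in tK[[t]] \, \omega_{I_0}. \]
So every $D \in \der_k(K)$ annihilates the constant term of $g$. This is
impossible, since that term is transcendental over $k$ and the characteristic
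is zero.

It follows that $Y \to \spec(A)$ is finite and birational, hence an
isomorphism because $A$ is normal. As $A$ is local, there is an $I_0$ with
$\omega_I/\omega_{I_0} \in A$ for all $I$. By Cramer's rule, the $s_i$ with $i
\in I_0$ form a basis of $M$.
\end{proof}

\section{Determinantal singularities} \label{s:det}

We consider a vector space $\mathsf M$ of $m \times n$ matrices over $k$ and
an integer $r \ge 1$, in one of three cases:
\[
\begin{array}{l|l|c|c|c}
\mathsf M & \text{conditions} & \kappa & \epsilon & G \\ \hline
\text{ordinary (all matrices)} & r < \min(m,n) & (m-r)(n-r) & 0 &
\mathrm{GL}_r \\[2pt]
\text{alternating} & m = n, \ r \text{ even}, \ r \le n-2 & \binom{n-r}{2} &
-1 & \mathrm{Sp}_r \\[2pt]
\text{symmetric} & m = n, \ r < n & \binom{n-r+1}{2} & 1 & \mathrm{O}_r
\end{array}
\]
In each case, we have
\begin{equation} \label{e:pos}
n - r + \epsilon > 0.
\end{equation}
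Let $\mathsf M_r \subseteq \mathsf M$ be the variety of matrices of rank at
most $r$. It has codimension $\kappa$, and its ideal is generated by the
minors of size $r+1$, or by the Pfaffians of size $r+2$ in the alternating
case. Its regular locus consists of the matrices of rank $r$.

Let $\phi \in \mathsf M \otimes_k S$ be a matrix whose entries are non-units,
and let $I(\phi)$ be the corresponding ideal of minors or Pfaffians. A
\emph{determinantal singularity} is a singularity of the form
\[ A = S/(I(\phi) + (g_1,\dots,g_v)), \qquad \text{with } \dim A = e - \kappa
- v \text{ and } v \ge 0. \]

We recall how $\mathsf M_r$ arises as a quotient. In the ordinary case, let
$V$ be the space of pairs $(u,w)$, where $u = (u_{ia})$ is an $m \times r$
matrix and $w = (w_{ja})$ is an $n \times r$ matrix. In the other two cases,
let $J$ be the standard symplectic matrix or the identity matrix of size $r$,
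so that $J^{-1} = J^t = \epsilon J$, and let $V$ be the subspace given by
$w_{ja} = \sum_b J_{ab} u_{jb}$. An element $g \in G$ acts on $V$ by $(u,w)
\mapsto (ug, w(g^t)^{-1})$. By the fundamental theorems of invariant theory
\cite{we39}, the map
\[ V \to \mathsf M_r, \qquad (u,w) \mapsto y = uw^t \]
identifies $k[\mathsf M_r]$ with $k[V]^G$. It is a principal $G$-bundle over
the matrices of rank $r$. Let $G^0$ be the identity component of $G$. It
differs from $G$ only in the symmetric case, where $k[V]^{G^0}$ is the direct
sum of $k[V]^G$ and the $k[V]^G$-module generated by the maximal minors of
$w$. Both invariant rings are Cohen-Macaulay by Hochster, Roberts \cite{hr74}.

Let $f_1,\dots,f_c \in S \otimes_k k[V]^G$ be the elements $g_1,\dots,g_v$
together with the independent entries of $uw^t - \phi$, so that $c = v + \dim
\mathsf M$. Then $A = (S \otimes_k k[V]^G)/(f)$. We put
\[ A' = (S \otimes_k k[V]^{G^0})/(f), \]
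and let $\pi: P \to U$ be the part of $\spec \, (S \otimes_k k[V])/(f)$ lying
over the regular locus $U$ of $A$. Thus $A' = A$, except in the symmetric
case, where $A' = A \oplus L$ is graded by $\mathbf Z/2$. This defines the
$A$-module $L$.

\begin{lem} \label{l:det}
Let $A$ be a determinantal singularity that is regular in codimension two.
Then we have:
\begin{enumerate}
\item $A$ and $A'$ are normal Cohen-Macaulay singularities.
\item $\pi$ is a principal $G$-bundle, and $U' = P/G^0$ is the inverse image
of $U$ in $\spec(A')$.
\item $\Omega_P$ is locally free of rank $e + \dim V - c$, so
\eqref{e:conormal} is exact on $P$.
\item In the symmetric case, $L$ is a non-free MCM module of rank one with an
integrable connection, and $L \otimes L$ is trivial on $U$.
\end{enumerate}
\end{lem}
\begin{proof}
In the symmetric case $L \cdot L \subseteq \m$, so $A'$ is local with residue
field $k$ in all cases. The rings $S \otimes k[V]^G$ and $S \otimes
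k[V]^{G^0}$ are Cohen-Macaulay of dimension $e + \dim \mathsf M - \kappa =
\dim A + c$ at the origin. Hence $f$ is a regular sequence in their local
rings at the origin, and $A$ and $A'$ are Cohen-Macaulay. It also follows that
$S \otimes k[V]^G$ is regular at the points of $U$. By flatness, $\phi$ maps
$U$ to the regular locus of $\mathsf M_r$. This gives (2) by base change. In
particular, $U' \to U$ is \'etale, and Serre's criterion completes the proof
of (1).

By (2), $\Omega_P$ is locally free of rank $\dim A + \dim G$. This equals $e +
\dim V - c$, since $\dim V - \dim G = \dim \mathsf M - \kappa$.

In the symmetric case, $U' \to U$ is an \'etale double cover. So $L$ is
invertible on $U$, and multiplication trivializes $L \otimes L$ there. If $L$
were free, the square of a generator would be an element of $\m$ without zeros
on $U$, contrary to the principal ideal theorem. Finally, each derivation of
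$A$ extends uniquely to $U'$, and hence to $A'$. By uniqueness, the extension
preserves the grading, and this defines an integrable connection on $L$.
\end{proof}

Let $\partial_{ia} = \partial/\partial u_{ia}$ and $\partial'_{ja} =
\partial/\partial w_{ja}$. When $\epsilon \ne 0$, the entries of $u$ and those
of $w$ are two systems of coordinates on $V$, and each derivative is taken in
its own system. We shall need the $G$-invariant vector fields
\[ X_{jl} = \sum_a w_{ja} \partial'_{la}, \qquad Y_{il} = \sum_a u_{ia}
\partial_{la}. \]
There are constants $\gamma^\alpha_{ij} \in k$ such that
\begin{equation} \label{e:gamma}
\partial_{ib}(f_\alpha) = \sum_j \gamma^\alpha_{ij} w_{jb}, \qquad
\partial'_{ja}(f_\alpha) = \sum_i \gamma^\alpha_{ij} u_{ia}.
\end{equation}
Indeed, we may take $\gamma_{ij} = \delta_{ip}\delta_{jq} + \epsilon \,
\delta_{iq}\delta_{jp}$ for the equation $y_{pq} - \phi_{pq}$, and $\gamma_{ij}
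= 0$ for $g_1,\dots,g_v$.

\section{Connections on MCM modules}

Free modules have connections, and so does $L$. It remains to prove the
converse statements in theorems \ref{i:main} and \ref{i:det}.

\subsection{Complete intersections}

\begin{thm} \label{t:ci}
Let $A$ be a normal complete intersection singularity with regular locus $U$,
and let $M$ be a finitely generated torsion free module with a connection. If
$H^0(U,\cE) = M$ and $H^1(U,\cE) = 0$, then $M$ is free. In particular, this
holds if $A$ is regular in codimension two and $M$ satisfies $(S_3)$.
\end{thm}
\begin{proof}
Write $A = S/(f_1,\dots,f_c)$ with $\dim A = e-c$. Then \eqref{e:conormal} is
exact on $U$, with $N = 0$. Since $H^1(U,\cE) = 0$, every $s \in M$ has a lift
over $U$. That is, $\nabla s = \sum_\nu s_\nu \, dx_\nu$ with $s_\nu \in M$.
For any arc and any $D$, we get $\nabla_D(s) = \sum_\nu D(x_\nu) s_\nu \in
t\Lambda$, so $M$ is free by lemma \ref{l:arc}. The last statement follows
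from lemma \ref{l:depth}.
\end{proof}

\subsection{Determinantal singularities} \label{ss:det}

Let $A$ be a determinantal singularity that is regular in codimension two, and
let $M$ be a module with a connection that satisfies $(S_3)$. We give $\cF =
\pi^*\cE$ the pulled back connection. The \v{C}ech complexes on $P$ are formed
with the inverse image of a finite affine cover of $U$. They are complexes of
rational $G$-modules, and both $\nabla$ and the sequence \eqref{e:conormal}
are equivariant. As $G$ is reductive, $H^i(P,\cF)^G = H^i(U,\cE)$.

The proof of theorem \ref{t:ci} does not carry over directly. Only the
invariant part of $H^1(P,\cF)$ is known to vanish, and the components of a lift
along $V$ are not invariant. We first extend the vanishing to some other
representations.

Let $R$ be the $G$-module spanned by the functions $u_{11},\dots,u_{1r}$. A
\emph{$p$-covariant} in a rational $G^0$-module $N$ is a $G^0$-linear map
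$\bigwedge^p R \to N$. We write it as the alternating family $\sigma_{a_1
\dots a_p}$ of images of the elements $u_{1a_1} \wedge \dots \wedge u_{1a_p}$.
Taking $p$-covariants is an exact functor of $N$, and $0$-covariants are
invariants.

\begin{prop} \label{p:vanish}
For all $p \ge 0$, every $p$-covariant in $H^1(P,\cF)$ is zero. Hence every
$p$-covariant in $H^0(P,\cF)$ has a lift that is a $p$-covariant.
\end{prop}

The proof is given in appendix \ref{a:calc}. We now put
\[ M' = H^0(P,\cF)^{G^0}, \qquad W = M'/\m'M', \]
where $\m'$ is the maximal ideal of $A'$. The module $M'$ consists of the
sections of the pullback of $\cE$ to $U'$. It equals $M$ in the ordinary and
alternating cases, and $M \oplus \hmm_A(L,M)$ in the symmetric case. So it is
a finitely generated torsion free $A'$-module with a connection over $U'$, and
$W$ has finite dimension.

Each $s \in M'$ has a $G^0$-invariant lift $\eta$, and we claim that $s
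\mapsto \eta(X_{jl})$ induces a well-defined operator $E_{jl} \in \enm_k(W)$.
Two invariant lifts differ by $\sum \tau^\alpha df_\alpha$ with $\tau^\alpha
\in M'$, and on $P$ we have $X_{jl}(f_\alpha) = \sum_i \gamma^\alpha_{il}
\phi_{ij} \in \m$. So the class of $\eta(X_{jl})$ in $W$ depends only on $s$.
Moreover, $\m'$ is the image of the maximal ideal $\mathfrak n$ of the origin
in $S \otimes k[V]^{G^0}$, and $X_{jl}(\mathfrak n) \subseteq \mathfrak n$.
For $g \in \mathfrak n$, the lift $g\eta + s \, dg$ for $gs$ therefore maps
$X_{jl}$ into $\m'M'$. This proves the claim.

\begin{prop} \label{p:relations}
The operators $E_{jl}$ on $W$ have the following properties:
\begin{enumerate}
\item $\sum_l E_{jl} E_{lq} = (n-r+\epsilon) E_{jq}$ for $1 \le j,q \le n$.
\item All eigenvalues of $\theta = \sum_j E_{jj}$ are non-positive integers.
\end{enumerate}
\end{prop}

This is also proved in appendix \ref{a:calc}.

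\begin{thm} \label{t:det}
With the assumptions of this subsection, $M'$ is a free $A'$-module. Hence $M$
is free in the ordinary and alternating cases, and $M \cong A^p \oplus L^q$ in
the symmetric case.
\end{thm}
\begin{proof}
Consider the block matrix $E = (E_{jl})$ as an endomorphism of $W^n$. By
\eqref{e:pos} and proposition \ref{p:relations}, $E/(n-r+\epsilon)$ is
idempotent, and
\[ (n-r+\epsilon) \rk(E) = \tr(E) = \tr(\theta) \le 0. \]
Hence $E = 0$. In other words, $\eta(X_{jl}) \in \m'M'$ whenever $\eta$ is an
invariant lift for an element of $M'$. In the ordinary case, we apply this
also to $\phi^t$, which interchanges $u$ and $w$, and get $\eta(Y_{il}) \in
\m'M'$.

We verify the condition in lemma \ref{l:arc} for $M'$. Let $A' \to K[[t]]$ be
an arc and let $D \in \der_k(K)$. By the Smith normal form, $\phi = T_1 \Delta
T_2^t$, where $T_1$ and $T_2$ are invertible over $K[[t]]$ and the non-zero
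entries of $\Delta$ are powers of $t$. Since $D(\Delta) = 0$, we have
\[ D(\phi) = B_1 \phi + \phi B_2^t, \]
where $B_i = D(T_i) T_i^{-1}$ has entries in $K[[t]]$. If $\epsilon \ne 0$,
transposition gives the same equation with $B_1$ and $B_2$ interchanged. In
that case we replace both matrices by their average.

The arc gives a $K((t))$-point of $U'$. We lift it to a point $(u,w)$ of $P$
over a finite extension of $K((t))$, and extend $D$ to this field. Let $s \in
M'$ have the invariant lift $\eta$. Then $\nabla_D(s)$ is the value of $\eta$
on the vector $(Dx, Du, Dw)$. The vector
\[ (0, \ Du - B_1u, \ Dw - B_2w) \]
is tangent to $V$, and it is annihilated by the $dx_\nu$ and by the
differentials of the entries of $uw^t$. So it is tangent to the fibre of $P
\to U'$, and $\eta$ vanishes on it because $s$ is pulled back from $U'$. The
vector $(0, B_1u, B_2w)$ is a $K[[t]]$-linear combination of the $X_{jl}$ and
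$Y_{il}$ if $\epsilon = 0$, and of the $X_{jl}$ alone if $\epsilon \ne 0$. We
conclude that
\[ \nabla_D(s) \in \sum_\nu D(x_\nu) \, \eta(\partial_\nu) + \m'\Lambda
\subseteq t\Lambda, \]
since $\eta(\partial_\nu) \in M'$. So $M'$ is free by lemma \ref{l:arc}.

In the symmetric case, $M'$ is graded by $\mathbf Z/2$ with even part $M$. A
minimal set of homogeneous generators is a basis. Each even basis element
contributes a summand $A$ to $M$, and each odd one contributes a summand $L$.
\end{proof}

This proves theorem \ref{i:det}. In particular, an MCM module with a
connection over such a singularity also has an integrable connection.

\subsection{Small embedding codimension}

\begin{proof}[Proof of theorem \ref{i:main}]
By theorem \ref{t:ci}, we may assume that $A$ is not a complete intersection.
In case (2), the Hilbert-Burch theorem shows that $A$ is defined by the
maximal minors of an $m \times (m+1)$ matrix of non-units with $m \ge 2$. So
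$A$ is an ordinary determinantal singularity with $r = m-1$ and $\kappa = 2$.
In case (3), by Buchsbaum, Eisenbud \cite{be77}, $A$ is defined by the
Pfaffians of size $n-1$ of an alternating $n \times n$ matrix of non-units,
with $n \ge 5$ odd. So $A$ is an alternating determinantal singularity with $r
= n-3$ and $\kappa = 3$. Theorem \ref{t:det} applies in both cases.
\end{proof}

Let us see that the hypotheses are needed. The generic symmetric matrix with
$n = 3$ and $r = 1$ defines the ring of even power series in three variables.
This is an isolated Cohen-Macaulay singularity of dimension three and
embedding codimension three, and $L$ is the non-free module with a connection
found in \cite{eg08}. For any $d \ge 2$, the ring
$k[[a^2,ab,b^2,t_3,\dots,t_d]]$ is a normal hypersurface that is singular in
codimension two. The power series that are odd in $(a,b)$ form a non-free MCM
module over it, with an integrable connection constructed as in lemma
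\ref{l:det}.

\section{Reflexive modules}

\begin{proof}[Proof of theorem \ref{i:refl}]
Let $U$ be the punctured spectrum, and write $H^p = H^p(U,\cE)$. Then $H^0 =
M$, since $M$ is reflexive. A module with a connection is locally free on the
regular locus, see \cite[section 2]{eg08}. By local duality, $H^p =
H^{p+1}_\m(M)$ therefore has finite length for $1 \le p \le d-2$. For $p$ in
this range, we claim that $H = H^p$ vanishes under either of the following
conditions:
\begin{enumerate}
\item $H$ is annihilated by all $\partial_\nu(f_\alpha)$.
\item $H^{p+1} = 0$.
\end{enumerate}
The claim gives $H^{i-1} = 0$, and then $H^1 = 0$ by descending induction. So
$M$ is free by theorem \ref{t:ci}.

Assume (2). By \eqref{e:conormal}, $H^p(U,\cE \otimes \Omega_U) = H \otimes_A
\Omega_A$, so $\nabla$ induces a map $H \to H \otimes_A \Omega_A$ that
satisfies the Leibniz rule. Let $A \to k[[t]]$ be the normalization of an
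irreducible curve in $\spec(A)$. On the finite dimensional space $H \otimes_A
k[[t]]$, we obtain an operator $\nabla_{d/dt}$ with $[\nabla_{d/dt},t] = 1$.
Taking traces, we see that this space is zero, and $H = 0$ by Nakayama's
lemma.

Assume (1), and let $C^\bullet$ be a \v{C}ech complex of $\cE$ for a finite
affine cover. We let $x_j$ act on $\hmm_k(H,C^\bullet)$ through the target,
and write $x'_j$ for its action through the source. Since $H$ has finite
length, this defines an action of $k[[x,x']]$. Put $\xi_j = x_j - x'_j$. By
(1), $(\partial_j f_\alpha)(x')$ acts as zero, so we have an equality of
operators
\[ (\partial_j f_\alpha)(x) = \sum_l \gamma^\alpha_{lj} \xi_l, \qquad
\text{where } \gamma^\alpha_{lj} = \gamma^\alpha_{jl} = \int_0^1 (\partial_l
\partial_j f_\alpha)(x' + \lambda\xi) \, d\lambda. \]
Let $h: H \to C^p$ be a $k$-linear choice of representing cocycles. Then
$\xi_j h = \cd\beta_j$ for some linear maps $\beta_j: H \to C^{p-1}$. Choose
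lifts $\eta$ for $h$ and $\zeta_j$ for $\beta_j$, linear on $H$. Comparing
lifts, we can write
\begin{equation} \label{e:refl}
\cd\eta = \sum_\alpha z^\alpha df_\alpha, \qquad \xi_j\eta + h \, dx_j =
\cd\zeta_j + \sum_\alpha \tau^\alpha_j df_\alpha.
\end{equation}
Applying $\cd$ to the second equation gives $\cd\tau^\alpha_j = \xi_j
z^\alpha$. By the symmetry of $\gamma^\alpha$, the map
\[ \chi_l = \eta(\partial_l) - \sum_{j,\alpha} \gamma^\alpha_{lj}
\tau^\alpha_j \]
then takes values in the cocycles. It thus induces an endomorphism
$\bar\chi_l$ of $H$. We evaluate the second equation in \eqref{e:refl} on
$\partial_j$ and sum over $j$. This gives $e \, h + \sum_l \xi_l\chi_l = \cd
\sum_j \zeta_j(\partial_j)$, or in cohomology
\[ e \cdot \mathrm{id}_H = - \sum_l [x_l, \bar\chi_l]. \]
Taking traces, we get $H = 0$.
\end{proof}

Reflexivity cannot be replaced by torsion freeness here. If $A$ is not
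regular, all derivations preserve $\m$. So $\m$ is a non-free module with a
connection, and $H^i_\m(\m) = 0$ for $2 \le i < d$.

\section{The canonical module}

It is conjectured in \cite{eg08} that, in dimension at least two, the
canonical module $\omega_A$ has a connection exactly when $A$ is $\mathbf
Q$-Gorenstein. The sufficiency of the condition is proved there for isolated
singularities. We obtain the conjecture in the following cases:

\begin{thm}
Let $A$ be a singularity as in theorem \ref{i:main} or theorem \ref{i:det}.
Then $\omega_A$ has a connection if and only if $A$ is $\mathbf Q$-Gorenstein.
\end{thm}
\begin{proof}
The module $\omega_A$ is MCM of rank one. If it has a connection, it is
isomorphic to $A$ or to $L$, so its tensor square is trivial on $U$.
Conversely, if a positive tensor power of $\omega_A|_U$ is trivial, there is a
unique connection on $\omega_A|_U$ that induces the trivial connection on this
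power. It gives a connection on $\omega_A = H^0(U,\omega_A|_U)$.
\end{proof}

\appendix

\section{Calculations with covariants} \label{a:calc}

We keep the notation of section \ref{s:det} and subsection \ref{ss:det}. In
the formulas below, terms containing $J$ are absent in the ordinary case. In
the index $a$, the families $u_{ia}$ and $\partial'_{ja}$ transform as the
basis of $R$, while $w_{ja}$ and $\partial_{ia}$ transform as the dual basis.
So contracting one index of a $p$-covariant with $w_{ja}$, or one index of a
covariant lift with $\partial_{ia}$, gives a $(p-1)$-covariant.

\subsection{The action of the Lie algebra}

Consider the vector fields
\begin{equation} \label{e:mu}
\mu_{ab} = \sum_i u_{ia} \partial_{ib} - \sum_j w_{jb} \partial'_{ja}.
\end{equation}
They annihilate the entries of $uw^t$ by \eqref{e:gamma}, and they satisfy
\[ \mu_{ab}(u_{ia'}) = \delta_{ba'} u_{ia} - J_{aa'} \sum_{b'} J_{bb'}
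u_{ib'}. \]
They are the vector fields of elements of the Lie algebra of $G$, so they act
on all rational $G^0$-modules. Since $\cF$ and its connection are pulled back
from $U$, any lift $\eta$ for a section or cochain $\sigma$ of $\cF$ satisfies
$\eta(\mu_{ab}) = \mu_{ab}\sigma$.

Let $\sigma$ be a $p$-covariant with $p \ge 1$. We claim that
\begin{equation} \label{e:casimir}
\sum_b \mu_{a_1b} \, \sigma_{b a_2 \dots a_p} = (r-p+1-\epsilon) \,
\sigma_{a_1 \dots a_p} - \sum_{q=2}^p (-1)^q J_{a_1a_q} \, \bar\sigma_{a_2
\dots \widehat{a_q} \dots a_p},
\end{equation}
where $\bar\sigma_{\dots} = \sum_{b,b'} J_{bb'} \sigma_{bb' \dots}$ is a
$(p-2)$-covariant. To see this, apply the formula for $\mu_{ab}(u_{ia'})$ to
one index of $\sigma$ at a time. The first index contributes $(r-\epsilon)
\sigma_{a_1 \dots a_p}$, since $J^2 = \epsilon$. For $q \ge 2$, the index in
place $q$ contributes $-\sigma_{a_1 \dots a_p}$ together with the $q$th term
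involving $\bar\sigma$.

\subsection{Proof of proposition \ref{p:vanish}}

We show that if $H^1(P,\cF)$ has no non-zero invariants, then it has no
non-zero $p$-covariants. The argument applies whether invariants and
covariants are taken for $G$ or for $G^0$. This is enough, since $H^1(P,\cF)^G
= 0$ by lemma \ref{l:depth}. In the symmetric case, we first apply the
argument to $G = \mathrm O_r$. It shows that the character $\bigwedge^r R$
does not occur in $H^1(P,\cF)$, so that $H^1(P,\cF)^{G^0} = 0$. We then apply
it to $G^0$.

We use induction on $p \ge 1$. Represent a given $p$-covariant by a
$p$-covariant $h$ of $1$-cocycles, and choose a lift $\eta$ that is a
$p$-covariant of cochains. We suppress the last $p-1$ indices, and write $h_b$
and $\eta_b$. For each $j$, the cocycles $\sum_b w_{jb} h_b$ form a
$(p-1)$-covariant. By induction, $\sum_b w_{jb} h_b = \cd\beta_j$ for a
$(p-1)$-covariant $\beta_j$ of $0$-cochains. Let $\zeta_j$ be a covariant lift
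for $\beta_j$. Comparing lifts, we can write
\begin{equation} \label{e:compare}
\cd\eta_b = \sum_\alpha z^\alpha_b \, df_\alpha, \qquad \sum_b (w_{jb}\eta_b +
h_b \, dw_{jb}) = \cd\zeta_j + \sum_\alpha \tau^\alpha_j \, df_\alpha.
\end{equation}
By uniqueness, each $\tau^\alpha_j$ is a $(p-1)$-covariant. Applying $\cd$ to
the second equation gives $\cd\tau^\alpha_j = \sum_b w_{jb} z^\alpha_b$.
Consider the $(p-1)$-covariants
\[ \chi_i = \sum_b \eta_b(\partial_{ib}) - \sum_{j,\alpha} \gamma^\alpha_{ij}
\tau^\alpha_j. \]
By the first equation in \eqref{e:gamma}, we have
\[ \cd\chi_i = \sum_{b,j,\alpha} z^\alpha_b \gamma^\alpha_{ij} w_{jb} -
\sum_{b,j,\alpha} \gamma^\alpha_{ij} w_{jb} z^\alpha_b = 0. \]
So the $\chi_i$ are coboundaries, by induction.

Now evaluate the second equation in \eqref{e:compare} on $\partial'_{ja}$ and
sum over $j$. By the second equation in \eqref{e:gamma}, we get
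\[ \sum_{j,b} w_{jb} \, \eta_b(\partial'_{ja}) + n h_a = \cd \sum_j
\zeta_j(\partial'_{ja}) + \sum_{i,j,\alpha} u_{ia} \gamma^\alpha_{ij}
\tau^\alpha_j. \]
Combined with \eqref{e:mu}, this gives
\[ \sum_b \mu_{ab} h_b = \sum_b \eta_b(\mu_{ab}) = n h_a + \sum_i u_{ia}\chi_i
- \cd \sum_j \zeta_j(\partial'_{ja}). \]
The right hand side has cohomology class $n[h_a]$. By \eqref{e:casimir}, the
left hand side has class $(r-p+1-\epsilon)[h_a]$, since $[\bar h] = 0$ by
induction. But $n > r-p+1-\epsilon$ by \eqref{e:pos}, so $[h] = 0$.

The second statement of the proposition follows by taking $p$-covariants in
the cohomology sequence of \eqref{e:conormal}. \qed

\subsection{Proof of proposition \ref{p:relations}}

All congruences are modulo $\m'M'$. Let $\sigma$ be a $p$-covariant in
$H^0(P,\cF)$, and let $\eta$ be a covariant lift, which exists by proposition
\ref{p:vanish}. For $\bj = (j_1,\dots,j_p)$ and $\ba = (a_1,\dots,a_p)$, we
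write
\[ w_{\bj\ba} = w_{j_1a_1} \cdots w_{j_pa_p}, \qquad \langle\sigma\rangle_\bj
= \sum_\ba w_{\bj\ba} \sigma_\ba \in M'. \]
Let $\ba[q,b]$ be the sequence obtained from $\ba$ by replacing $a_q$ with
$b$. We claim that for $1 \le q \le p$,
\begin{equation} \label{e:key}
\sum_\ba w_{\bj\ba} \sum_{l,b} w_{lb} \, \eta_{\ba[q,b]}(\partial'_{la_q})
\equiv -(r-p+1-\epsilon) \langle\sigma\rangle_\bj.
\end{equation}
Since $\sigma$ and $\eta$ are alternating, we may assume that $q = 1$. By
\eqref{e:mu},
\[ \sum_l w_{lb}\partial'_{la_1} = \sum_i u_{ia_1}\partial_{ib} - \mu_{a_1b}.
\]
The first summand contributes a sum of elements of $M'$ multiplied by
$\sum_{a_1} u_{ia_1} w_{j_1a_1} = \phi_{ij_1} \in \m$. The contribution of the
second summand is given by \eqref{e:casimir}. Each term involving $\bar\sigma$
becomes an element of $M'$ multiplied by a factor of the form $\sum_{a,a'}
w_{ja} J_{aa'} w_{j'a'} = \phi_{jj'} \in \m$. The remaining term is the right
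hand side of \eqref{e:key}.

\emph{Part (1).} Let $s \in M'$ have the invariant lift $\eta^0$, and fix $q$
with $1 \le q \le n$. Then $\sigma_a = \eta^0(\partial'_{qa})$ is a
$1$-covariant. Let $\eta$ be a covariant lift for $\sigma$. The class
$E_{lq}s$ is represented by $\langle\sigma\rangle_l$, which has the invariant
lift $\sum_b (w_{lb}\eta_b + \sigma_b \, dw_{lb})$. We evaluate this lift on
$X_{jl}$ and sum over $l$. By \eqref{e:key} with $p = 1$, the class $\sum_l
E_{jl}E_{lq}s$ is represented by
\[ \sum_a w_{ja} \sum_{l,b} w_{lb} \, \eta_b(\partial'_{la}) + n
\langle\sigma\rangle_j \equiv (n-r+\epsilon) \langle\sigma\rangle_j. \]

\emph{Part (2).} Let $W_p \subseteq W$ be the subspace spanned by the classes
of all $\langle\sigma\rangle_\bj$, where $\sigma$ runs through the
$p$-covariants in $H^0(P,\cF)$. Then $W_0 = W$ and $W_{r+1} = 0$. We shall
prove that
\begin{equation} \label{e:filter}
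\bigl( \theta + p(r-p-\epsilon) \bigr) W_p \subseteq W_{p+1}.
\end{equation}
Let $\sigma$ be a $p$-covariant with covariant lift $\eta$, and put $X =
\sum_l X_{ll}$. The element $\langle\sigma\rangle_\bj$ has the invariant lift
$\sum_\ba (w_{\bj\ba}\eta_\ba + \sigma_\ba \, dw_{\bj\ba})$, and
$X(w_{\bj\ba}) = p \, w_{\bj\ba}$. Hence, in $W$,
\[ \theta\langle\sigma\rangle_\bj = \sum_\ba w_{\bj\ba} \, \eta_\ba(X) + p
\langle\sigma\rangle_\bj. \]
For each $l$, antisymmetrization gives a $(p+1)$-covariant
\[ \sigma^l_{b\ba} = \eta_\ba(\partial'_{lb}) - \sum_{q=1}^p
\eta_{\ba[q,b]}(\partial'_{la_q}). \]
Using \eqref{e:key} for each $q$, we find that in $W$,
\begin{align*}
\sum_l \langle\sigma^l\rangle_{l\bj} & = \sum_\ba w_{\bj\ba} \, \eta_\ba(X) +
p(r-p+1-\epsilon) \langle\sigma\rangle_\bj \\
& = \bigl( \theta + p(r-p-\epsilon) \bigr) \langle\sigma\rangle_\bj.
\end{align*}
This proves \eqref{e:filter}, and it follows that $\prod_{p=0}^r (\theta +
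p(r-p-\epsilon)) = 0$ on $W$. If $\epsilon \le 0$, all the integers
$p(r-p-\epsilon)$ in this product are non-negative, and we are done.

In the symmetric case, $G^0$ acts trivially on $\bigwedge^r R$. For an
$r$-covariant $\sigma$, we therefore have $\sigma_{1 \dots r} \in M'$, and
$\langle\sigma\rangle_\bj$ is the product of this element with a maximal minor
of $w$, which lies in $\m'$. So $W_r = 0$, and the factor with $p = r$ can be
omitted from the product. The remaining integers $p(r-p-1)$, with $0 \le p \le
r-1$, are non-negative. \qed

\end{document}
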